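\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\AS}{\mathbf{A}^{\mathbf{S}}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Drinfeld modules and a geometric series]
{Explicit formulas for Drinfeld modules\\ from one geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short derivation of the formulas of El-Guindy and Papanikolas for
the exponential and logarithm of a Drinfeld module $\phi$ of any rank. When
$(t-\phi_T)^{-1}$ is expanded as a geometric series, the two formulas appear
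as two residues of the same rational function of $t$. The expansion of that
function at infinity is their multinomial formula.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the explicit formulas
for Drinfeld exponentials and logarithms. For the Carlitz module such formulas
are due to Carlitz~\cite{Carlitz35}. El-Guindy and
Papanikolas~\cite[Thms.~3.1 and~3.3]{EP13} extended them to all ranks, writing
each coefficient as a sum over ``shadowed partitions.'' This is the main
result of their paper and the basis of their study of periods in rank two.
They verify the two formulas by two separate inductions, which rest on two
different recursive decompositions of the set of shadowed partitions. A third
induction gives their multinomial formula~\cite[Thm.~8.1]{EP13}. We shall
instead read off all three formulas from a single geometric series.

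Let $\A=\F_q[T]$, and let $\C_\infty$ be the completed algebraic closure of
$\F_q(\!(1/T)\!)$, with its valuation $v$ normalized by $v(T)=-1$. Put
$[n]:=T^{q^n}-T$. An \emph{$\A$-field} is a field $F$ with a ring homomorphism
$\A\to F$, and we write $T$ also for the image of $T$ in $F$. Under addition
and composition, the series $\sum c_nz^{q^n}$ over $F$ form the ring
$F[\![\tau]\!]$ of twisted power series $\sum c_n\tau^n$, in which
$\tau c=c^q\tau$. A \emph{Drinfeld module of rank $r\geq1$} over $F$ is the
$\F_q$-algebra homomorphism $a\mapsto\phi_a$ from $\A$ to this ring determined
by
\begin{equation}\label{phi}
\phi_T=T+A_1\tau+\dots+A_r\tau^r,\qquad A_i\in F,\quad A_r\neq0.
\end{equation}
For $F=\C_\infty$, its \emph{exponential} $e_\phi(z)=\sum\alpha_nz^{q^n}$ is
characterized by
\begin{equation}\label{FE}
e_\phi(Tz)=\phi_T(e_\phi(z)),\qquad \alpha_0=1,
\end{equation}
and its \emph{logarithm} $\log_\phi(z)=\sum\beta_nz^{q^n}$ is the composition
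inverse of $e_\phi$. (See \cite[Ch.~4]{GossBook} for background.)

Our starting point is that \eqref{FE} makes $\phi_T$ conjugate to the scalar
$T$. For a central variable $t$, the series $(t-\phi_T)^{-1}$ is then
conjugate to $(t-T)^{-1}$, and the conjugating series can be recovered from
its residues. The device is borrowed from linear algebra, where it is
classical that functions of a triangular matrix are sums over increasing
chains of indices (see \cite[\S4.6]{Higham}).

The closest earlier work is the sequel~\cite{EP14} to~\cite{EP13}. Up to a
factor $t-T$, the left side of our key identity~\eqref{key} is the function
$\mathcal{B}_n(t)$ defined there. The identity itself is the coefficientwise
form of the formula for Anderson generating functions in
\cite[Thm.~6.13]{EP14}, combined with Pellarin's partial fraction
expansion~\cite[\S4.2]{Pellarin08}. In \cite{EP14}, however, that formula is
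an analytic result built on top of the formulas of~\cite{EP13}. What we add is
that the identity has an immediate formal proof, so that the order of
deduction can be reversed. None of the results just cited is used in our
proofs.

In \S2 we recall the notation needed to state the formulas. In \S3 we expand
the geometric series (Lemma~\ref{series}) and prove the main theorem
(Theorem~\ref{main}). In \S4 we obtain the multinomial formula from the same
expansion (Corollary~\ref{multinomial}).

\textbf{A note on notation.} We follow the notation of~\cite{EP13}. The letter
$t$ denotes a new variable, independent of $T$. Our $T$ is called $\theta$
in~\cite{EP14}.

\section{Shadowed partitions as chains}

For $n\geq0$, the set $P_r(n)$ of \emph{shadowed partitions} consists of the
tuples $\bS=(S_1,\dots,S_r)$ of subsets of $\{0,\dots,n-1\}$ whose translates
$S_i+j$, for $0\leq j<i\leq r$, are pairwise disjoint with union
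$\{0,\dots,n-1\}$. In other words, the intervals $\{s,\dots,s+i-1\}$ with
$s\in S_i$ tile $\{0,\dots,n-1\}$. Listing the tiles from left to right, we
see that $\bS$ is the same thing as a chain of integers
\begin{equation}\label{chain}
0=s_0<s_1<\dots<s_k=n,\qquad s_j-s_{j-1}\leq r,
\end{equation}
where $S_i=\{s_{j-1}: s_j-s_{j-1}=i\}$. Thus $|\bS|:=\sum|S_i|$ equals $k$,
and $\cup\bS:=\bigcup S_i$ equals $\{s_0,\dots,s_{k-1}\}$. For $n=0$ there is
one chain, with $k=0$.

The three products that occur in the formulas of \cite{EP13} are
\begin{alignat*}{2}
\AS&:=\prod_{i=1}^r\prod_{s\in S_i}A_i^{q^s}
 &&=\prod_{j=1}^kA_{s_j-s_{j-1}}^{q^{s_{j-1}}},\\
D_n(\cup\bS)&:=\prod_{s\in\cup\bS}[n-s]^{q^s}
 &&=\prod_{j=0}^{k-1}\bigl(T^{q^n}-T^{q^{s_j}}\bigr),\\
L(\bS)&:=\prod_{i=1}^r\prod_{s\in S_i}(-[s+i])
 &&=\prod_{j=1}^{k}\bigl(T-T^{q^{s_j}}\bigr).
\end{alignat*}
The last two both come from the polynomial
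\[
Q_\bS(t):=\prod_{j=0}^k\bigl(t-T^{q^{s_j}}\bigr).
\]
Indeed, $T,T^q,T^{q^2},\dots$ are distinct in $\C_\infty$, so over that field
\begin{equation}\label{res}
\Res_{t=T^{q^n}}\frac1{Q_\bS(t)}=\frac1{D_n(\cup\bS)},\qquad
\Res_{t=T}\frac1{Q_\bS(t)}=\frac1{L(\bS)}.
\end{equation}

\section{Explicit formulas for the exponential and logarithm}

We work in the ring $F(t)[\![\tau]\!]$, where $\tau c=c^q\tau$ for $c\in F$
and $\tau t=t\tau$. In particular $t$ is central.

\begin{lemma}\label{series}
If $\phi$ is given by \eqref{phi} over any $\A$-field $F$, then
\[
(t-\phi_T)^{-1}
=\sum_{n=0}^\infty\Biggl(\sum_{\bS\in P_r(n)}\frac{\AS}{Q_\bS(t)}\Biggr)\tau^n.
\]
\end{lemma}

\begin{proof}
Put $u=(t-T)^{-1}$ and $N=A_1\tau+\dots+A_r\tau^r$. Then
$t-\phi_T=(1-Nu)u^{-1}$, and since $Nu$ has no constant term,
\[
(t-\phi_T)^{-1}=u+uNu+uNuNu+\cdots.
\]
Multiplying out gives one term
$uA_{i_1}\tau^{i_1}u\cdots A_{i_k}\tau^{i_k}u$ for each finite sequence
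$i_1,\dots,i_k$ in $\{1,\dots,r\}$, that is, for each chain~\eqref{chain},
with $s_j=i_1+\dots+i_j$. Move all powers of $\tau$ to the right. This raises
$A_{i_j}$ to the power $q^{s_{j-1}}$ and turns the factor $u$ that follows it
into $(t-T^{q^{s_j}})^{-1}$. The term therefore equals
$\AS Q_\bS(t)^{-1}\tau^n$.
\end{proof}

\begin{theorem}[{El-Guindy and Papanikolas \cite[Thms.~3.1 and 3.3]{EP13}}]
\label{main}
Let $\phi$ be a Drinfeld module of rank $r$ over $\C_\infty$, given by
\eqref{phi}. Exactly one series $e_\phi(z)=\sum\alpha_nz^{q^n}$ satisfies
\eqref{FE}, and it converges on all of $\C_\infty$. Its coefficients, and
those of its inverse $\log_\phi(z)=\sum\beta_nz^{q^n}$, are
\begin{equation}\label{formulas}
\alpha_n=\sum_{\bS\in P_r(n)}\frac{\AS}{D_n(\cup\bS)},\qquad
\beta_n=\sum_{\bS\in P_r(n)}\frac{\AS}{L(\bS)}\qquad(n\geq0).
\end{equation}
\end{theorem}

\begin{proof}
Equation \eqref{FE} reads $e_\phi T=\phi_Te_\phi$ in $\C_\infty[\![\tau]\!]$.
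Its constant terms agree, and for $n\geq1$ its coefficient of $\tau^n$
prescribes $[n]\alpha_n$ in terms of $\alpha_0,\dots,\alpha_{n-1}$. As
$[n]\neq0$, there is exactly one solution with $\alpha_0=1$. It is invertible,
and its inverse has $\beta_0=1$.

Since $t$ is central, we have $t-\phi_T=e_\phi\,(t-T)\,e_\phi^{-1}$, and hence
\[
(t-\phi_T)^{-1}=e_\phi\cdot\frac1{t-T}\cdot\log_\phi.
\]
By Lemma~\ref{series}, equating the coefficients of $\tau^n$ gives
\begin{equation}\label{key}
\sum_{\bS\in P_r(n)}\frac{\AS}{Q_\bS(t)}
=\sum_{i=0}^n\frac{\alpha_i\,\beta_{n-i}^{q^i}}{t-T^{q^i}}.
\end{equation}
The right side has residue $\alpha_n$ at $t=T^{q^n}$ and residue $\beta_n$ at
$t=T$. By \eqref{res}, the corresponding residues of the left side are the two
sums in \eqref{formulas}. This proves both formulas.

For convergence, choose $C\geq0$ with $v(A_i)\geq-C$ for all $i$. Then
$v(\AS)\geq-C\sum_{s<n}q^s\geq-Cq^n$, while $D_n(\cup\bS)$ is a product of
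$k\geq n/r$ factors of valuation $-q^n$. Hence for every
$z\in\C_\infty^\times$,
\[
v\bigl(\alpha_nz^{q^n}\bigr)\geq q^n\Bigl(\frac nr-C+v(z)\Bigr)
\longrightarrow+\infty.\qedhere
\]
\end{proof}

\begin{example}
Let $r\geq2$ and $n=2$. The chains are $0<1<2$ and $0<2$, so the left side of
\eqref{key} is
\[
\frac{A_1^{1+q}}{(t-T)(t-T^q)(t-T^{q^2})}+\frac{A_2}{(t-T)(t-T^{q^2})}.
\]
Its residues at $T^{q^2}$ and at $T$ are
\[
\alpha_2=\frac{A_1^{1+q}}{[2][1]^q}+\frac{A_2}{[2]},\qquad
\beta_2=\frac{A_1^{1+q}}{[1][2]}-\frac{A_2}{[2]}.
\]
For the Carlitz module $\phi_T=T+\tau$, the only chain is $0<1<\dots<n$. We
get Carlitz's values $1/\alpha_n=[n][n-1]^q\cdots[1]^{q^{n-1}}$ and
$1/\beta_n=(-1)^n[1][2]\cdots[n]$.
\end{example}

\begin{remark}
The first and last paragraphs of the proof of Theorem~\ref{main} are routine,
and in substance they agree with \cite{EP13}. The simplification is in the
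proof of \eqref{formulas}. The formulas need not be known in advance, and both
inductions disappear. So do the decompositions of $P_r(n)$ by first tile
\cite[Lem.~2.1]{EP13} and by last tile \cite[proof of Thm.~3.3]{EP13},
together with the checks of how $\AS$, $D_n$, and $L$ transform under them.
The argument also explains why the two formulas have the same index set and
the same numerators.
\end{remark}

\section{The multinomial formula}

We now expand the same rational functions at $t=\infty$. For a finite set $S$
of nonnegative integers, let $h_d^S$ be the sum of all monomials of degree $d$
in the quantities $T^{q^s}$, $s\in S$. Thus $h_d^S=0$ for $d<0$, and
\begin{equation}\label{h}
\sum_{d\geq0}h_d^S\,t^{-d}=\prod_{s\in S}\bigl(1-T^{q^s}/t\bigr)^{-1}.
\end{equation}

\begin{corollary}[{El-Guindy and Papanikolas \cite[Thm.~8.1]{EP13}}]
\label{multinomial}
Let $\phi$ be given by \eqref{phi} over any $\A$-field $F$. For all
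$m,n\geq0$, the coefficient of $\tau^n$ in $\phi_{T^m}$ is
\[
\sum_{\bS\in P_r(n)}\AS\,h_{m-|\bS|}^{(\cup\bS)\cup\{n\}}.
\]
\end{corollary}

\begin{proof}
Embed $F(t)[\![\tau]\!]$ in $F(\!(1/t)\!)[\![\tau]\!]$. There
$(t-\phi_T)^{-1}=\sum_{m\geq0}\phi_{T^m}\,t^{-m-1}$, because the product of
this sum with $t-\phi_T$ telescopes to $1$. By \eqref{h},
\[
\frac1{Q_\bS(t)}=\sum_{d\geq0}h_d^{(\cup\bS)\cup\{n\}}\,t^{-d-|\bS|-1}.
\]
Now compare the coefficients of $t^{-m-1}\tau^n$ in Lemma~\ref{series}.
\end{proof}

\begin{remark}
Neither Lemma~\ref{series} nor this proof requires the elements $T^{q^s}$ to
be distinct in $F$. The argument thus covers finite characteristic, which is
the case needed for the supersingularity criterion of \cite[Cor.~8.2]{EP13}.
\end{remark}

\end{document}
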